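\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\lo}{\underline{\omega}}
\newcommand{\up}{\overline{\omega}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\proofpart}[1]{\par\medskip\noindent #1\par\medskip\noindent\ignorespaces}

\title{Generic convergence to equilibrium for the cooperative
time-fractional reaction-diffusion systems\\ with the Robin boundary conditions}
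\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large-time behavior of cooperative irreducible systems of semilinear
time-fractional diffusion equations with the Neumann or Robin boundary conditions.
The orders of the Caputo derivatives may differ, the elliptic operators need not be
symmetric, and the nonlinearity is only assumed to be continuously differentiable.
First we derive a comparison principle that is false for the order one: two bounded
solutions with strictly ordered initial values remain ordered even if their time
arguments differ by an amount that grows like a power of $t$. Starting from this
principle, we prove a fractional counterpart of Hirsch's generic convergence theorem:
outside countably many Lipschitz hypersurfaces of initial values, every bounded
solution converges uniformly to a single stable equilibrium. Examples show that the
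exceptional set cannot be omitted and that the theorem fails for Lipschitz continuous
nonlinearities.
\end{abstract}

\section{Introduction}\label{sec1}

This paper is concerned with the behavior as $t\to\infty$ of the solutions
$u=(u_1,\dots,u_N)$ to the system
\begin{equation}\label{sys}
\partial_t^{\alpha_i}(u_i(x,t)-a_i(x))+A_iu_i(x,t)=f_i(x,u(x,t)),
\quad x\in\Omega,\ t>0,\ 1\le i\le N.
\end{equation}
Here $\partial_t^{\alpha_i}$ is the Caputo derivative of order $\alpha_i\in(0,1)$,
$\Omega\subset\R^d$, $d\ge1$, is a bounded smooth domain, and
\[
-A_iv=\sum_{j,l=1}^d\partial_j(a^i_{jl}(x)\partial_lv)+\sum_{j=1}^d b^i_j(x)\partial_jv .
\]
Writing $\partial_{\nu_{A_i}}$ for the outward conormal derivative of $A_i$, we impose
the Robin conditions
\begin{equation}\label{bc}
\partial_{\nu_{A_i}}u_i+\sigma_i(x)u_i=0\quad\mbox{on }\partial\Omega\times(0,\infty),
\end{equation}
which include the Neumann conditions. Our standing assumptions are
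\begin{equation}\label{ass}
\left\{\begin{array}{l}
a^i_{jl},\ b^i_j,\ \sigma_i \mbox{ are smooth},\ \ \sigma_i\ge0,\ \
(a^i_{jl})_{j,l}\mbox{ is symmetric and positive definite on }\oO,\\
f\mbox{ and }\partial_uf\mbox{ are continuous on }\oO\times\R^N,\\
\partial f_i/\partial u_j\ge0\mbox{ for }i\ne j,\\
\mbox{for some }x_0\in\oO,\mbox{ the matrix }\partial_uf(x_0,u)
\mbox{ is irreducible for all }u\in\R^N.
\end{array}\right.
\end{equation}
The last two conditions are void for a single equation.

In the parabolic case $\alpha_1=\dots=\alpha_N=1$, a central consequence of the
comparison principle is generic convergence. Hirsch \cite{Hi} proved that, for most
initial values, a bounded solution approaches the set of equilibria; see also Matano
\cite{Ma2}. For smooth nonlinearities, Pol\'a\v{c}ik \cite{Pol} and Smith and Thieme
\cite{ST} improved this to convergence to a single equilibrium. We refer to
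\cite{EHS,HS} for the subsequent development. No Lyapunov functional is needed for
these results. On the other hand, by Smale's construction \cite{Sm}, the exceptional
solutions can have arbitrary dynamics.

Our purpose is to prove generic convergence for the problem \eqref{sys}--\eqref{bc}.
We show that the initial values for which the solution is bounded but does not converge
to a stable equilibrium lie in countably many Lipschitz hypersurfaces
(Theorem~\ref{t2} and Corollary~\ref{c1}). Nothing is assumed about the number or the
nondegeneracy of the equilibria.

For the time-fractional diffusion equations with the Robin conditions, the comparison
principles were established by Luchko and Yamamoto, in \cite{LY1} for the linear and in
\cite{LY2} for the semilinear equations. Strict positivity for linear cooperative systems
is treated in \cite{TL}. The known results on the large-time behavior concern the
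stability of a given equilibrium \cite{ACK,VZ2}, nonlinearities of a special form
\cite{Ka,TT}, scalar and triangular ordinary fractional equations \cite{DK}, and
finite-dimensional gradient systems that satisfy a {\L}ojasiewicz inequality \cite{VZ1}.
As far as we know, generic convergence has not been proved for the Caputo systems, even
in the absence of diffusion.

The classical proofs use a semiflow on the space of initial values, and the Caputo
equations do not generate one \cite{CT}. For the equations of first order in time with
an infinite delay, the monotone semiflow theory was adapted to spaces of histories in
\cite{RW,Wu}. In our case, however, one of its basic conclusions can fail. In
Example~\ref{ex2}, a cooperative irreducible system with a Lipschitz continuous
nonlinearity has limit sets that are nontrivial ordered segments. This is impossible for
a strongly order-preserving semiflow \cite{HS}.

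Our approach uses the fact that the initial value acts as a source of size
$t^{-\alpha_i}$, which is not integrable at infinity. The gap between two ordered
initial values can therefore compensate for an unbounded shift of time
(Lemma~\ref{l3}). This reduces the problem to a slow drift along a curve of equilibria,
which we exclude by a second, scale-invariant argument (Lemma~\ref{l5}). Several known
ideas enter the proofs: the extremum principle for the Caputo derivative \cite{Lu}, the
use of ordered families of initial values \cite{Hi}, the one-dimensional reduction near
a neutral equilibrium \cite{DH,Pol}, the perturbed test functions of Evans \cite{Ev},
and the rising sun argument of F.~Riesz.

The paper has the following structure. Section~\ref{sec2} collects the well-posedness
results and the properties of limit sets and equilibria that we need.
Section~\ref{sec3} contains the key lemmas. In Section~\ref{sec4}, we state the main
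theorem, discuss its consequences and its sharpness, and prove it. The proof of
Lemma~\ref{l5} is given in the Appendix.

\section{Well-posedness results}\label{sec2}

We work in $X=C(\oO;\R^N)$ with the maximum norm $\|\cdot\|$ and denote the scalar product
of $L^2(\Omega;\R^N)$ by $\langle\cdot,\cdot\rangle$. We write $z\le z'$ if all components
of $z'-z$ are non-negative on $\oO$, and $z\ll z'$ if they are all positive on $\oO$.
A number $c$ is identified with $c\one$, where $\one=(1,\dots,1)$. Suprema and infima are
taken pointwise and componentwise. For a relatively compact subset of $X$, they belong
to $X$ by equicontinuity. Every statement below has a \emph{dual}, obtained by replacing
$u$ with $-u$ and $f(x,u)$ with $-f(x,-u)$. We set
\[
\alpha=\min_i\alpha_i,\qquad \beta=\max_i\alpha_i,\qquad
k_i(r)=\frac{r^{-\alpha_i}}{\Gamma(1-\alpha_i)},\qquad \mu_i=-k_i',
\]
and write $k,\mu$ for the kernels of order $\alpha$.

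Let $\Dom(A_i)$ consist of all $v\in\bigcap_{p<\infty}W^{2,p}(\Omega)$ that satisfy
\eqref{bc} and $A_iv\in C(\oO)$. Then $-A_i$ generates a compact analytic
$C_0$-semigroup of contractions on $C(\oO)$ (\cite{St}, \cite[Section 3.1]{Lun}). By the
strong maximum principle and the Hopf lemma, $e^{-tA_i}v>0$ on $\oO$ if $t>0$, $v\ge0$,
and $v\not\equiv0$. We put $A=\mathrm{diag}(A_i)$ and $F(z)=-Az+f(\cdot,z)$.
Differentiating $e^{-tA_i}(z_i'-z_i)\ge0$ at $t=0$ and using \eqref{ass}, we obtain
\begin{equation}\label{pmp}
z,z'\in\Dom(A),\quad z\le z',\quad z_i(x)=z_i'(x)
\quad\Longrightarrow\quad F_i(z)(x)\le F_i(z')(x).
\end{equation}
This includes the points $x\in\partial\Omega$.

A \emph{solution} with the initial value $a\in X$ is a function $u\in C([0,T);X)$ such that
\begin{equation}\label{mild}
J^{\alpha_i}u_i(t)\in\Dom(A_i),\qquad
u_i-a_i+A_iJ^{\alpha_i}u_i=J^{\alpha_i}f_i(\cdot,u),\qquad 1\le i\le N,
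\end{equation}
where $J^{\alpha_i}$ is the Riemann--Liouville integral. For $M>0$, let $B=A+M$ and
$g(z)=f(\cdot,z)+Mz$. Define the diagonal operators $S(t)$ and $K(t)$ by
\[
S_i(t)=\int_0^\infty\Phi_i(s)e^{-st^{\alpha_i}B_i}ds,\qquad
K_i(t)=\alpha_it^{\alpha_i-1}\int_0^\infty s\Phi_i(s)e^{-st^{\alpha_i}B_i}ds .
\]
Here $\Phi_i$ is the Wright probability density of order $\alpha_i$. It is smooth on
$[0,\infty)$, decays exponentially together with its derivative, and satisfies
$\Phi_i(0)=1/\Gamma(1-\alpha_i)$. For every $M$, the relation \eqref{mild} is equivalent
to (\cite[Chapter 3]{Ba}, \cite[Section 1]{Pr})
\begin{equation}\label{voc}
u(t)=S(t)a+\int_0^tK(r)g(u(t-r))\,dr .
\end{equation}
The operators $S_i(t)$ and $K_i(t)$ inherit the strict positivity of the semigroup.
Moreover, $BK=-S'$ and $\int_0^\infty K(r)\,dr=B^{-1}$. Since the semigroup is analytic
and exponentially decaying, for $j=0,1$ we have
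\begin{equation}\label{ker}
\begin{gathered}
\|t^jS_i^{(j)}(t)\|\le C\min\{1,t^{-\alpha_i}\},\qquad
\|B_iS_i(t)\|\le Ct^{-\alpha_i},\\
\|t^jK_i^{(j)}(t)\|\le C\min\{t^{\alpha_i-1},t^{-1-\alpha_i}\}.
\end{gathered}
\end{equation}

We always extend a solution by $u(t)=a$ for $t<0$ and write the Caputo derivative in the
Marchaud form
\[
(\DD u)_i(t)=\int_0^\infty(u_i(t)-u_i(t-r))\mu_i(r)\,dr .
\]
By $\BB$ we denote the set of all $a\in X$ for which the solution is global and bounded.

\begin{theorem}\label{t1}
For each $a\in X$ there is a unique solution $u(t)=u(t;a)$ on a maximal interval
$[0,T_a)$, and it is unbounded if $T_a<\infty$.

{\rm(i)} On $(0,T_a)$, the solution is locally Lipschitz continuous, takes values in
$\Dom(A)$, and satisfies $\DD u=F(u)$.

{\rm(ii)} If $a\in\BB$, then $u$ is uniformly continuous and
$\|A_iu_i(t)\|\le C(1+t^{-\alpha_i})$ for all $t>0$.
\end{theorem}

\begin{proof}
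Existence, uniqueness, and continuation follow from the contraction principle applied
to \eqref{voc}.

(i) Let $T<T_a$ and let $\vartheta>1$ be close to $1$. Then
\[
u(\vartheta t)=S(\vartheta t)a+\int_0^t\vartheta K(\vartheta r)g(u(\vartheta(t-r)))\,dr .
\]
On $(0,T]$, the estimates \eqref{ker} give $\|S(\vartheta t)-S(t)\|\le C(\vartheta-1)$ and
$\|\vartheta K(\vartheta r)-K(r)\|\le C(\vartheta-1)r^{\alpha-1}$. The singular Gronwall
inequality \cite[Lemma 7.1.1]{He} yields $\|u(\vartheta t)-u(t)\|\le C(\vartheta-1)$.
Thus $u$ is locally Lipschitz for $t>0$, and $J^{1-\alpha_i}(u_i-a_i)$ has the continuous
derivative $(\DD u)_i$ there. We apply $J^{1-\alpha_i}$ to \eqref{mild} and differentiate.
Since $A_i$ is closed, the assertion follows.

(ii) From \eqref{voc} and \eqref{ker}, we obtain $\|u(t)-u(t-r)\|\le C(r^\alpha+r/t)$ for
$0<r\le t$. Together with the continuity at $t=0$, this gives uniform continuity. Moreover,
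\[
Bu(t)=BS(t)a+(I-S(t))g(u(t))-\int_0^tS'(r)\big[g(u(t-r))-g(u(t))\big]dr .
\]
The norm of the integrand is at most $Cr^{-1}\min\{1,r^{-\alpha}\}\min\{1,r^\alpha+r/t\}$,
so the integral is bounded uniformly in $t$.
\end{proof}

In the arguments that involve $g$, all solutions and equilibria under consideration have
norms less than some $H$. We take $M$ so large that $\partial g_i/\partial u_i>0$ on
$\oO\times[-H-1,H+1]^N$. Then we replace $g(x,u)$ by $g(x,\chi(u_1),\dots,\chi(u_N))$,
where $\chi$ is smooth, $\chi'>0$, $|\chi|<H+1$, and $\chi(s)=s$ for $|s|\le H$. This
does not affect these solutions and equilibria. Now, for all $z,z'\in X$,
\begin{equation}\label{Q}
g(z')-g(z)=Q\,(z'-z),
\end{equation}
where the matrix $Q=Q(x)$ is non-negative, has a positive diagonal, and is irreducible
at $x_0$. Hence the map
\[
G(z)=B^{-1}g(z)
\]
preserves both $\le$ and $\ll$. Its fixed points are the \emph{equilibria}, that is, the
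solutions of $F(e)=0$. We call $z$ a \emph{strict subsolution} if $G(z)\gg z$ and a
\emph{strict supersolution} if $G(z)\ll z$.

Let $a\in\BB$. By Theorem~\ref{t1}\,(ii) and the Arzel\`a--Ascoli theorem, every sequence
$t_n\to\infty$ has a subsequence along which $u(t_n+\cdot\,;a)$ converges locally
uniformly on $\R$. We call the limits \emph{limit trajectories}. They form a compact,
translation invariant set $\TT(a)$. The limit set $\omega(a)=\{U(0);\,U\in\TT(a)\}$ is
compact and connected, and we put $\lo(a)=\inf\omega(a)$ and $\up(a)=\sup\omega(a)$.
Every $U\in\TT(a)$ satisfies
\begin{equation}\label{lim}
U(t)=\int_0^\infty K(r)g(U(t-r))\,dr,\qquad t\in\R .
\end{equation}
Consequently, with the supremum and the infimum taken over $t\in\R$,
\begin{equation}\label{supinf}
\sup U\le G(\sup U),\qquad G(\inf U)\le\inf U .
\end{equation}

\begin{lemma}\label{l1}
{\rm(i)} If $z\le z'$ and $z\ne z'$, then $G^N(z)\ll G^N(z')$.

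{\rm(ii)} Let $e$ be an equilibrium and let $U\in\TT(a)$ satisfy $U\le e$ on $(-\infty,0]$.
If $U_i(x,0)=e_i(x)$ for some $i$ and $x\in\oO$, then $U\equiv e$ on $\R$.
\end{lemma}

\begin{proof}
(i) By \eqref{Q}, at least one component of $G(z')-G(z)$ is positive on $\oO$. Each
further application of $G$ keeps the positive components positive. By irreducibility, it
also adds a new one as long as some are missing.

(ii) By \eqref{lim} and the strict positivity of $K_i(r)$, the $i$-th component of
$g(e)-g(U(s))$ vanishes on $\oO$ for all $s\le0$. In view of \eqref{Q}, this implies
$U_i=e_i$ for $s\le0$. It also implies $U_j(x_0,0)=e_j(x_0)$ whenever $Q_{ij}(x_0)>0$,
where $Q$ corresponds to $s=0$. Irreducibility now gives $U=e$ for $s\le0$. For $s>0$,
we apply the Gronwall inequality to \eqref{lim}.
\end{proof}

For an equilibrium $e$, let $L_e=-A+\partial_uf(\cdot,e)$. We use the following standard
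consequences of the Krein--Rutman theorem (see, e.g., \cite{Am}). The operator $L_e$ has an
algebraically simple real eigenvalue $\lambda(e)$ with an eigenfunction $\va_e\gg0$, and no
other eigenvalue has a non-negative eigenfunction. The adjoint Robin problem has an
eigenfunction $\va_e^*\in X$, $\va_e^*\gg0$, for the same eigenvalue. With the
normalizations $\|\va_e\|=1$ and $\langle\va_e^*,\one\rangle=1$, the number $\lambda(e)$ and
the functions $\va_e,\va_e^*\in X$ depend continuously on $e$. If $\lambda(e)=0$, then $L_e$
is an isomorphism from $\{z\in\Dom(A);\,\langle\va_e^*,z\rangle=0\}$ onto
$\{z\in X;\,\langle\va_e^*,z\rangle=0\}$.

We call $e$ \emph{stable} if $\lambda(e)\le0$ and \emph{neutral} if $\lambda(e)=0$. Thus,
stability of an equilibrium is understood in the linearized sense.

\begin{lemma}\label{l2}
Let $e$ be an equilibrium.

{\rm(i)} For small $\ep>0$, the function $e-\ep\va_e$ is a strict subsolution if
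$\lambda(e)<0$ and a strict supersolution if $\lambda(e)>0$.

{\rm(ii)} If $e$ is neutral, then there are $C^1$ functions $z(\xi)\in\Dom(A)$ and
$h(\xi)\in\R$, defined for small $|\xi|$, such that
\[
z(0)=e,\qquad z'(\xi)\gg0,\qquad F(z(\xi))=h(\xi)\one .
\]
All equilibria close to $e$ in $X$ lie on this curve. The function $z(\xi)$ is a strict
subsolution if $h(\xi)>0$, a strict supersolution if $h(\xi)<0$, and a neutral equilibrium
if $\xi$ is a non-isolated zero of $h$.
\end{lemma}

\begin{proof}
The statement (i) follows from the identity
\begin{equation}\label{Gprime}
G'(e)\va_e=\va_e+\lambda(e)B^{-1}\va_e .
\end{equation}
For (ii), we apply the implicit function theorem in $\Dom(A)\times\R$ to the equations
$F(z)=h\one$ and $\langle\va_e^*,z-e\rangle=\xi$. We find that $z'(0)$ is a positive
multiple of $\va_e$. Equilibria are fixed points of $G$, so those close to $e$ in $X$ are
close to $e$ in $\Dom(A)$ and lie on the curve. Next,
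$G(z(\xi))-z(\xi)=h(\xi)B^{-1}\one$. Finally, at a non-isolated zero of $h$ we have
$h'(\xi)=0$, and therefore $L_{z(\xi)}z'(\xi)=0$ with $z'(\xi)\gg0$.
\end{proof}

\section{Key lemmas}\label{sec3}

The first assertion of the next lemma is the usual comparison principle (cf.\
\cite{LY2}). The second one is specific to the fractional orders: for the equation
$u'=-u$ and $0<a<b$, the inequality $u(s;a)\le u(t;b)$ forces $t-s\le\log(b/a)$.

\begin{lemma}[Comparison with a growing time shift]\label{l3}
Let $a\ll b$. Then $u(t;a)\ll u(t;b)$ as long as both solutions exist. If $a,b\in\BB$,
then there is $\ep_0>0$ such that
\begin{equation}\label{shift}
u(s;a)\ll u(t;b)\quad\mbox{whenever}\quad t\ge0,\quad
|s-t|\le\ep_0\big((1+t)^{1-\beta}-1\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $a\in\BB$ and $u=u(\cdot\,;a)$. For $|\ep|\le\frac12$, we introduce the new time
\[
\tau(t)=t+\ep\big((1+t)^{1-\beta}-1\big),\qquad t\ge0,
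\]
and set $\widetilde u(t)=u(\tau(t))$ for $t\ge0$ and $\widetilde u(t)=a$ for $t<0$. We claim that
\begin{equation}\label{defect}
\|(\DD\widetilde u)_i(t)-F_i(\widetilde u(t))\|\le C|\ep|t^{-\alpha_i},\qquad t>0,
\end{equation}
with $C$ independent of $\ep$ and $t$.

We have $|\tau'(t)-1|\le|\ep|(1+t)^{-\beta}$ and $|\tau''(t)|\le|\ep|/(1+t)$. For $0<s<t$,
the oscillation of the monotone function $\tau'$ on $[s,t]$ is therefore at most
$|\ep|\min\{1,(t-s)/s\}\le2|\ep|(t-s)/t$. By the homogeneity of $\mu_i$ and $k_i$,
\begin{gather*}
\tau'(t)^{\alpha_i}\tau'(s)\,\mu_i(\tau(t)-\tau(s))
=\mu_i(t-s)\Big(1+O\Big(|\ep|\frac{t-s}{t}\Big)\Big),\\
\tau'(t)^{\alpha_i}k_i(\tau(t))=k_i(t)(1+O(|\ep|)).
\end{gather*}
A change of variables gives
\[
(\DD u)_i(\tau(t))=\int_0^t(\widetilde u_i(t)-\widetilde u_i(s))\mu_i(\tau(t)-\tau(s))\tau'(s)\,ds
+k_i(\tau(t))(\widetilde u_i(t)-a_i).
\]
Since $u$ is bounded and $\alpha_i<1$, we conclude that
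\[
\|(\DD\widetilde u)_i(t)-\tau'(t)^{\alpha_i}F_i(\widetilde u(t))\|
\le C|\ep|\Big(\frac1t\int_0^tr\mu_i(r)\,dr+k_i(t)\Big)\le C|\ep|t^{-\alpha_i}.
\]
By Theorem~\ref{t1}\,(ii) and $\alpha_i\le\beta$, we also have
\[
|\tau'(t)^{\alpha_i}-1|\,\|F_i(\widetilde u(t))\|
\le C|\ep|(1+t)^{-\beta}(1+t^{-\alpha_i})\le C|\ep|t^{-\alpha_i}.
\]
This proves \eqref{defect}.

Now let $w=u(\cdot\,;b)-\widetilde u$, so that $w(t)=b-a\ge\delta$ for $t\le0$ with some
$\delta>0$. Suppose that $w(t)\gg0$ fails for the first time at $t>0$, and let
$w_i(x,t)=0$. Then \eqref{pmp} and \eqref{defect} yield
\[
-C|\ep|t^{-\alpha_i}\le(\DD w)_i(x,t)=-\int_0^\infty w_i(x,t-r)\mu_i(r)\,dr\le-\delta k_i(t).
\]
This is impossible if $|\ep|\le\ep_0$ and $\ep_0$ is small. Letting $\ep$ run through
$[-\ep_0,\ep_0]$, we obtain \eqref{shift}. For $\ep=0$, the argument needs no boundedness
and proves the first assertion.
\end{proof}

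In particular, if $a\ll a'\ll b$ and $a,b\in\BB$, then $a'\in\BB$, and both $\lo$ and
$\up$ are monotone with respect to $\ll$. Furthermore, if $a\ll b$ are in $\BB$ and
$t_n\to\infty$, then \eqref{shift} implies
\begin{equation}\label{sep}
u(t_n+\cdot\,;a)\to U,\quad u(t_n+\cdot\,;b)\to V
\quad\Longrightarrow\quad \sup U\le\inf V .
\end{equation}

The next lemma says that, at large times, the memory cannot pull a solution through a
strict subsolution.

\begin{lemma}\label{l4}
Let $b\in\BB$ and let $z$ be a strict subsolution. If $z\ll\inf V$ for some
$V\in\TT(b)$, then $\lo(b)\ge z$.
\end{lemma}

\begin{proof}
Let $v=u(\cdot\,;b)$ and $G(z)\ge z+3\delta$ with $\delta>0$. Choose $R$ so large that
\[
\Big(\|g(z)\|+\sup_t\|g(v(t))\|\Big)\int_R^\infty\|K(r)\|\,dr\le\delta,
\qquad \|S(t)b\|\le\delta\ \mbox{ for }t\ge R .
\]
If $t\ge R$ and $v\ge z$ on $[t-R,t]$, then \eqref{voc} gives
$v(t)\ge G(z)-2\delta\ge z+\delta$. By assumption, there is such a time $t$. By
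continuity, $v\ge z$ at all later times.
\end{proof}

Along a curve of equilibria there are no strict subsolutions, and Lemma~\ref{l4} gives no
information. This case is covered by the following statement. We postpone its proof to
the Appendix.

\begin{lemma}\label{l5}
Let $a\in\BB$, let an equilibrium $e$ be the limit of neutral equilibria $e_n\ll e$, and
let $q\in X$ satisfy $q\ll e$.

{\rm(i)} There is no $U\in\TT(a)$ with $U\le e$ on $\R$ such that, for some $s_n<s_n'$, we
have $U(s_n+\cdot)\to q$ locally uniformly and $U(s_n')\to e$.

{\rm(ii)} Suppose that $e\in\omega(a)$, $\up(a)=e$, and the constant function $q$ belongs
to $\TT(a)$. Then $\lo(b)\ge e$ for every $b\in\BB$ with $b\gg a$.
\end{lemma}

\section{Generic convergence}\label{sec4}

We call a set $Z\subset X$ \emph{unordered} if it contains no two points $a\ll b$. Our
main result reads as follows.

\begin{theorem}\label{t2}
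Let the conditions \eqref{ass} be satisfied. Denote by $\EE$ the set of all $a\in\BB$ for
which $u(t;a)$ does not converge in $C(\oO;\R^N)$ to a stable equilibrium as $t\to\infty$.

Then $\EE$ is contained in a countable union of closed unordered sets. In particular, if
$(a_\theta)_{\theta\in\R}$ is a family of initial values with $a_\theta\ll a_{\theta'}$ for
$\theta<\theta'$, then, for all but countably many $\theta$, the solution $u(t;a_\theta)$ is
either unbounded or converges uniformly to a stable equilibrium.
\end{theorem}

We discuss some consequences and two examples before turning to the proof.

\begin{corollary}\label{c1}
{\rm(i)} The set $\EE$ is contained in countably many Lipschitz hypersurfaces. It is of the
first Baire category and is a null set for every Gaussian measure on $X$ with full support.

{\rm(ii)} If $a\ll b$ belong to $\BB$, then there is a stable equilibrium $e$ such that
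$\up(a)\le e\le\lo(b)$.

{\rm(iii)} Let $a\in\BB$ and let the solution be Lyapunov stable, that is,
$\sup_{t\ge0}\|u(t;a')-u(t;a)\|\to0$ as $a'\to a$. Then $u(t;a)$ converges to a stable
equilibrium.
\end{corollary}

\begin{proof}
(i) Let $Z$ be closed and unordered. Write its points as $y+\theta\one$ with
$\langle y,\one\rangle=0$. Any two of them satisfy $|\theta-\theta'|\le\|y-y'\|$. Hence $Z$
lies in a Lipschitz graph and is nowhere dense. The Cameron--Martin space of a Gaussian
measure with full support is dense, so it contains some $z\gg0$. The set $Z$ meets each
line parallel to $z$ at most once, and the conditional measures on these lines have no
atoms. Thus $Z$ is a null set.

(ii) The segment between $a$ and $b$ lies in $\BB$ and has an interior point outside $\EE$.
We compare both solutions with the solution starting at this point.

(iii) There are $a_n\in\BB\setminus\EE$ with $a_n\to a$. The limits of the corresponding
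solutions converge to every point of $\omega(a)$. Hence $\omega(a)$ is a single
equilibrium, which is stable by the continuity of $\lambda$.
\end{proof}

The statement (ii) is a version of Hirsch's limit set dichotomy. The statement (iii)
excludes stable sustained oscillations of any kind. Restricting Theorem~\ref{t2} to the
spatially constant solutions of a Neumann problem, we obtain the same results for the
cooperative irreducible systems of ordinary Caputo equations. As another application,
consider the single equation $\partial_t^\alpha(u-a)=\Delta u+f(u)$ with a smooth $f$ and
the Neumann condition on a convex domain. Its non-constant equilibria have $\lambda(e)>0$
(\cite{CH,Ma1}), so every bounded solution with $a\notin\EE$ converges to a constant.

In both examples below, $\alpha_i=\alpha$ and $A_i=-\Delta$ with the Neumann condition.

\begin{example}[The exceptional set is needed]\label{ex1}
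We use a linear version of Smale's construction. Let $N=3$. Let the matrix $L$ rotate the
plane $\one^\perp\subset\R^3$ by the angle $\alpha\pi/2$ and satisfy $L\one=6\cdot\one$. All
entries of $L$ are positive. Set $f_i(u)=(Lu)_i-\zeta(u_i)$, where $\zeta$ is smooth and
odd, $\zeta=0$ on $[-1,1]$, and $\zeta(s)/s\to\infty$ as $s\to\infty$. Then \eqref{ass}
holds. Comparison with large constants, as in the proof of Lemma~\ref{l3}, shows that
$\BB=X$. We identify $\one^\perp$ with $\mathbb C$. For a small constant
$a\in\one^\perp\setminus\{0\}$, the solution is
\[
E_{\alpha,1}(e^{\ii\alpha\pi/2}t^\alpha)\,a=\alpha^{-1}e^{\ii t}a+O(t^{-\alpha})
\]
by the asymptotics of the Mittag-Leffler function \cite[Theorem 1.3]{Po}. It does not converge.
\end{example}

\begin{example}[Lipschitz continuity of $f$ is not sufficient]\label{ex2}
Let $N=2$, $w=u_2-u_1$, and
\[
f_1=\zeta(w),\qquad f_2=\zeta(w)-w,\qquad
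\zeta(s)=\frac s2+\frac s{10}\sin\log|s|=\frac s2+\frac1{10}\,\mathrm{Im}\,(s|s|^{\ii}),
\]
with $\zeta(0)=0$. The function $f$ is Lipschitz continuous, and its off-diagonal
derivatives lie in $[\frac13,\frac23]$ for $w\ne0$. Every constant $(c,c)$ is an
equilibrium, so all solutions are bounded by comparison. For $\alpha=1$, the difference $w$
decays exponentially and \emph{every} solution converges.

For $\alpha<1$, we have $w(t)=S_1(t)(a_2-a_1)$ with $M=1$. Hence
$\|w(t)\|\le Ct^{-\alpha}$, and the formula for $S_1$ gives
\[
t^\alpha w(t)\to W:=\frac{(1-\Delta)^{-1}(a_2-a_1)}{\Gamma(1-\alpha)}\quad\mbox{as }t\to\infty .
\]
Integration of the first equation over $\Omega$ yields
\[
\int_\Omega u_1(t)\,dx=\int_\Omega a_1\,dx+\frac1{\Gamma(\alpha)}
\int_0^1(1-r)^{\alpha-1}\int_\Omega t^\alpha\zeta(w(tr))\,dx\,dr .
\]
By dominated convergence,
\[
\int_\Omega u_1(t)\,dx=\mathrm{const}+\frac1{10}\,\mathrm{Im}
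\left(t^{-\ii\alpha}\,\frac{\Gamma(1-\alpha-\ii\alpha)}{\Gamma(1-\ii\alpha)}
\int_\Omega W|W|^{\ii}\,dx\right)+o(1).
\]
The last integral is non-zero on an open set of initial values, which contains all constant
$a$ with $a_1\ne a_2$. On this open set, no solution converges. For such a constant $a$,
the limit set is a nontrivial segment of the equilibria $(c,c)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t2}]
The proof consists of four parts.

\proofpart{I. Reduction to regular initial values.}
Let $m(z)=\langle z,\one\rangle$. We call $a\in\BB$ \emph{regular} if $a\pm\theta\in\BB$
for small $\theta>0$ and
\[
m(\lo(a+\theta))\to m(\lo(a)),\qquad m(\up(a-\theta))\to m(\up(a))
\qquad\mbox{as }\theta\downarrow0 .
\]
For a rational number $r$, let
\begin{align*}
Z_r^+&=\{a\in\BB;\ m(\lo(a))<r,\mbox{ and }m(\lo(b))>r\mbox{ for all }b\in\BB,\ b\gg a\},\\
Z_r^-&=\{a\in\BB;\ m(\up(a))>r,\mbox{ and }m(\up(b))<r\mbox{ for all }b\in\BB,\ b\ll a\}.
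\end{align*}
These sets are unordered. So are their closures, because the relation $\ll$ is open. By the
remarks after Lemma~\ref{l3}, every non-regular $a\in\BB$ lies in one of them. Thus it
suffices to show that regular points do not belong to $\EE$.

We fix a regular $a$ and $\theta_0>0$ with $a\pm\theta_0\in\BB$, and write
$u=u(\cdot\,;a)$. The bound $H$ of Section~\ref{sec2} is chosen for all the solutions
$u(\cdot\,;a+\theta)$ with $|\theta|\le\theta_0$. We shall use the following property and
its dual:
\begin{equation}\label{trap}
\begin{array}{l}
\mbox{if $U\in\TT(a)$ and a strict subsolution $z$ satisfies $z\ll G^j(\sup U)$}\\
\mbox{for some $j\ge0$, then $\lo(a)\ge z$.}
\end{array}
\end{equation}
To prove it, let $0<\theta\le\theta_0$. By \eqref{sep}, there is $V\in\TT(a+\theta)$ with
$\sup U\le\inf V$. Then \eqref{supinf} gives $G^j(\sup U)\le G^j(\inf V)\le\inf V$, and
Lemma~\ref{l4} yields $\lo(a+\theta)\ge z$. Hence
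$(z-\lo(a))^+\le\lo(a+\theta)-\lo(a)$. The integral of the right-hand side tends to zero as
$\theta\downarrow0$, and \eqref{trap} follows.

\proofpart{II. Every limit trajectory is constant.}
Let $U\in\TT(a)$, $p=\sup U$, and $q=\inf U$. We know that $p\le G(p)$. Suppose that
$G(p)\ne p$. By Lemma~\ref{l1}\,(i), the function $z=G^{N+1}(p)$ satisfies
$p\ll z\ll G(z)=G^{N+2}(p)$. Then \eqref{trap} gives $U(0)\ge z\gg p$, which is absurd.
Thus $p$ is an equilibrium, and by duality so is $q$.

Fix $x\in\oO$ and choose $s_n'$ with $U_1(x,s_n')\to p_1(x)$. By Lemma~\ref{l1}\,(ii) and the
compactness of $\TT(a)$, we have $U(s_n'+\cdot)\to p$ locally uniformly. In the same way,
$U(s_n+\cdot)\to q$ for some sequence $s_n$. In particular, $p,q\in\omega(a)$.

Assume that $p\ne q$. Then $q\ll p$ by Lemma~\ref{l1}\,(i). There is no strict subsolution
$z$ with $q\ll z\ll p$, since \eqref{trap} would give $q\ge z$. By duality, there is no
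strict supersolution in this range either. Lemma~\ref{l2}\,(i) now shows that $p$ is
neutral, and the function $h$ of Lemma~\ref{l2}\,(ii) vanishes for small $\xi<0$.
Therefore $p$ is a limit of neutral equilibria $\ll p$. By duality, $q$ is a limit of neutral
equilibria $\gg q$.

Along a subsequence, either $s_n<s_n'$ for all $n$ or $s_n'<s_n$ for all $n$. The first case
contradicts Lemma~\ref{l5}\,(i), and the second contradicts its dual. Hence $U$ is constant,
and $\omega(a)$ consists of equilibria.

\proofpart{III. The limit set contains a stable equilibrium.}
Assume that $\lambda(e)>0$ for all $e\in\omega(a)$. We claim that there are $\delta,R>0$
such that, for all $\theta\in(0,\theta_0]$, $\eta\in(0,\delta]$, and $t\ge R$, the function
$w=u(\cdot\,;a+\theta)-u$ has the property
\begin{equation}\label{double}
w\ge\eta\ \mbox{ on }[t-R,t]\quad\Longrightarrow\quad w(t)\ge2\eta .
\end{equation}
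Otherwise there are such functions $w_n$, times $t_n\ge n$, and numbers
$\eta_n\downarrow0$ with $w_n\ge\eta_n$ on $[t_n-n,t_n]$ and $w_n(t_n)\not\ge2\eta_n$. By
Part~II, we may assume that $u(t_n+\cdot)\to e\in\omega(a)$ locally uniformly. The formula
\eqref{voc} gives
\[
w_n(t)\ge\int_0^tK(r)\big[g(u+w_n)-g(u)\big](t-r)\,dr ,
\]
and the integrand is non-negative. For fixed $z\in X$, we have
$g(u+\eta_nz)-g(u)=\eta_n(g'(e)z+o(1))$ uniformly on the intervals $[t_n-\rho,t_n]$ with
fixed $\rho$. We truncate the integral at a large fixed value of $r$ and use the
monotonicity of $g$. By induction on $j$, it follows that for all $j\ge0$ and $\rho,\ep>0$,
\[
w_n\ge\eta_n\big(G'(e)^j\one-\ep\big)\quad\mbox{on }[t_n-\rho,t_n]\mbox{ for all large }n.
\]
By \eqref{Gprime}, $G'(e)\va_e\ge(1+\kappa)\va_e$ with some $\kappa>0$. Hence
$G'(e)^j\one\ge(1+\kappa)^j\va_e\ge3$ for large $j$. This contradicts
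$w_n(t_n)\not\ge2\eta_n$ and proves \eqref{double}.

Now fix $\theta$. By Lemma~\ref{l3}, $w\ge\eta$ on $[0,R]$ for some $\eta\in(0,\delta]$.
By \eqref{double} and continuity, $w\ge2\eta$ on $[R,\infty)$. After finitely many
repetitions, we obtain $w(t)\ge\delta$ for all large $t$. Thus
$\lo(a+\theta)\ge\lo(a)+\delta$ for every $\theta\in(0,\theta_0]$, contrary to the
regularity of $a$.

\proofpart{IV. The limit set is a single point.}
Assume the contrary. Being connected, $\omega(a)$ then has no isolated points. Let
$\omega_0$ be the set of its stable elements. This set is closed, and it is non-empty by
Part~III.

Let $e\in\omega_0$. If $\lambda(e)<0$, then Lemma~\ref{l2}\,(i), the property \eqref{trap},
and their duals give $e-\ep\va_e\le\lo(a)\le\up(a)\le e+\ep\va_e$ for all small $\ep>0$.
This would mean $\omega(a)=\{e\}$, so $e$ is neutral. By Lemma~\ref{l2}\,(ii), the points of
$\omega(a)$ near $e$ correspond to non-isolated zeros of $h$ and are neutral as well. Thus
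$\omega_0$ is also open in $\omega(a)$, and all points of $\omega(a)$ are neutral.

Now let $e$ maximize $m$ on $\omega(a)$. The set $\{z\in\omega(a);\,z\le e\}$ is closed. It
is also open in $\omega(a)$. Indeed, its points other than $e$ satisfy $z\ll e$ by
Lemma~\ref{l1}\,(i). The points of $\omega(a)$ near $e$ lie on the increasing curve $z(\xi)$,
and the choice of $e$ forces $\xi\le0$. By connectedness, $\up(a)=e$.

Consequently, $e$ is a limit of neutral equilibria $e_n\ll e$ from $\omega(a)$. Take any
$q\in\omega(a)\setminus\{e\}$. Then $q\ll e$, and the constant function $q$ belongs to
$\TT(a)$ by Part~II. Lemma~\ref{l5}\,(ii) yields $\lo(a+\theta)\ge e\gg q\ge\lo(a)$ for all
$\theta\in(0,\theta_0]$, which again contradicts the regularity of $a$.

Thus $\omega(a)$ is a single equilibrium, and it is stable by Part~III.
\end{proof}

We end this section with two questions that the proof leaves open. In the parabolic case,
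the initial values of the convergent solutions contain an open dense set under mild
smoothness assumptions \cite{Pol,ST}. We have not proved this stronger topological statement
for the fractional orders. Furthermore, Lemma~\ref{l3} uses that $b-a$ is positive up to the
boundary, so the Dirichlet conditions would require additional boundary estimates.

\section{Appendix}\label{sec5}

In this section, we prove Lemma~\ref{l5}. On long time scales, only the components of the
smallest order contribute to the memory. Let $P$ be the projection that replaces the
components with $\alpha_i>\alpha$ by zero. For a neutral equilibrium $e$, we define the
positive functional
\[
\pi_e(z)=\langle\va_e^*,Pz\rangle .
\]
The proof is divided into three parts.

\proofpart{I. An inequality at the time of crossing a neutral equilibrium.}

\begin{lemma}\label{l6}
Let $a\in\BB$ and $u=u(\cdot\,;a)$. Let $e$ be a neutral equilibrium, $\gamma>0$, and
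$0<\ep\le\frac12$. Then the following holds for every sufficiently large $R$. If
$0\le t_0<t'$,
\[
u\le e-\gamma\ \mbox{ on }[t_0,t_0+R],\qquad u(t')\not\le e+\gamma,
\]
then there is $\ell\in(R,t'-t_0]$ such that
\begin{equation}\label{cross}
\int_{\rho\ell}^\infty\pi_e\big(e-u(t_0+\ell-r)\big)\mu(r)\,dr\le\ep k(\ell)
\quad\mbox{for all }\rho\in[\ep,1].
\end{equation}
\end{lemma}

\begin{proof}
For $\ell>0$, we set
\[
\eta(\ell)=\int_{\ep\ell}^\infty P\big(e-u(t_0+\ell-r)\big)\mu(r)\,dr
=\int_{-\infty}^{(1-\ep)\ell}P\big(e-u(t_0+s)\big)\mu(\ell-s)\,ds
\]
and define a corrector $\psi(\ell)\in\Dom(A)$ by
\[
L_e\psi(\ell)=\eta(\ell)-\langle\va_e^*,\eta(\ell)\rangle\one,\qquad
\langle\va_e^*,\psi(\ell)\rangle=0 .
\]
Since $u$ is bounded and continuous, the second formula for $\eta$ shows that
\begin{equation}\label{psi}
\|\psi(\ell)\|+\ell\|\psi'(\ell)\|\le C\ell^{-\alpha}.
\end{equation}
Here and below, the constants and the $o$-terms may depend on $\ep$, but not on $t_0$.

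Let $R$ be so large that $\|\psi(\ell)\|<\gamma$ for $\ell\ge R/2$. The inequality
$u(t_0+s)\ll e+\psi(s)$ holds for $s\in[R/2,R]$ and fails for $s=t'-t_0>R$. Let $\ell>R$ be
the first value of $s$ at which it fails, and let
$u_i(x,t_0+\ell)=e_i(x)+\psi_i(x,\ell)$. Note that $\ell-\ep\ell\ge R/2$. At the point
$(x,t_0+\ell)$, we therefore have
\begin{align*}
(\DD u)_i&\ge\int_0^{\ep\ell}\big(\psi_i(\ell)-\psi_i(\ell-r)\big)\mu_i(r)\,dr
+\int_{\ep\ell}^\infty\big(e_i+\psi_i(\ell)-u_i(t_0+\ell-r)\big)\mu_i(r)\,dr\\
&=\eta_i(\ell)+o(\ell^{-\alpha}).
\end{align*}
Indeed, the terms containing $\psi$ are $O(\ell^{-\alpha-\alpha_i})$ by \eqref{psi}. If
$\alpha_i>\alpha$, then $\eta_i=0$ and the remaining term is $O(\ell^{-\alpha_i})$. On the
other hand, by \eqref{pmp} and the differentiability of $f$,
\[
(\DD u)_i=F_i(u)\le F_i(e+\psi(\ell))
=\eta_i(\ell)-\langle\va_e^*,\eta(\ell)\rangle+o(\ell^{-\alpha})
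\]
at the same point. Hence $\langle\va_e^*,\eta(\ell)\rangle\le o(\ell^{-\alpha})$. This bounds
the integral in \eqref{cross} for $\rho=\ep$. Finally, $u\le e+CR^{-\alpha}$ on
$[t_0,t_0+\ell]$. Thus, removing the range $\ep\ell<r<\rho\ell$ increases the integral by at
most $CR^{-\alpha}k(\ep\ell)$. For large $R$, we obtain \eqref{cross}.
\end{proof}

\proofpart{II. The history of a solution that rises to $e$.}
We treat both statements of Lemma~\ref{l5} together. In the case (i), we suppose that such a
trajectory $U$ exists. Let $u=u(\cdot\,;a)$. The equilibrium $e$ is neutral by the continuity
of $\lambda$, and we write $\pi=\pi_e$. Fix $c>0$ with $q\le e-3c$. We may assume that
$e_n\ge e-c$, and we choose $\gamma_n\in(0,c)$ with $e_n+3\gamma_n\le e$.

For $n\ge2$, let $R_n\ge n$ be admissible in Lemma~\ref{l6} for $e_n$, $\gamma_n$, and
$\ep=1/n$. In both cases there are times $n\le t_n<t_n'$ such that
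\begin{equation}\label{low}
u\le e-2c\ \mbox{ on }[t_n,t_n+R_n],\qquad u(t_n')\ge e-\gamma_n .
\end{equation}
In the case (i), the trajectory $U\le e$ is a locally uniform limit of translates of $u$. So
we can additionally arrange that $t_n\ge n(t_n'-t_n)$ and that $u\le e+1/n$ on
$[t_n-n(t_n'-t_n),t_n']$.

Let $\ell_n\in(n,t_n'-t_n]$ be given by Lemma~\ref{l6}. We rescale the time by setting
\[
u_n(s)=u(t_n+\ell_n+\ell_ns),\qquad T_n=1+t_n/\ell_n ,
\]
so that $u_n(s)=a$ for $s\le-T_n$. Passing to a subsequence, we assume that
$T_n\to T\in[1,\infty]$. In the case (i), we have $T=\infty$. In both cases,
\begin{equation}\label{top}
\|(u_n(s)-e)^+\|\to0\quad\mbox{uniformly on compact subsets of }(-T,0].
\end{equation}
In the case (ii), this follows from $\up(a)=e$ and $\ell_n\to\infty$.

We may also assume that $\pi(e-u_n(\cdot))$ converges weakly-$*$ in $L^\infty(-\infty,0)$ to a
function $Y$. Then $Y\ge0$ on $(-T,0)$ and $Y=\pi(e-a)$ on $(-\infty,-T)$. After rescaling,
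\eqref{cross} takes the form
\[
\int_\rho^\infty\pi_{e_n}(e_n-u_n(-r))\mu(r)\,dr\le\frac{k(1)}{n},\qquad \frac1n\le\rho\le1 .
\]
We let $n\to\infty$ and then $\rho\downarrow0$. By monotone convergence,
\begin{equation}\label{Y}
\int_{-\infty}^0Y(s)\mu(-s)\,ds\le0,
\end{equation}
and the integral converges absolutely.

If $T=\infty$, then $Y=0$, and we put $s_*=-2$. If $T<\infty$, then $\pi(e-a)\le0$, and we put
$s_*=0$. We claim that in either situation
\begin{equation}\label{Y2}
\lim_{r\downarrow0}\frac1r\int_{s_*-r}^{s_*}Y(s)\,ds=0,\qquad
\int_{-\infty}^{s_*}Y(s)\mu(s_*+\delta-s)\,ds\le0\quad\mbox{for all }\delta>0 .
\end{equation}
Only $T<\infty$ needs a proof. The first relation follows from the convergence of the
integral in \eqref{Y}. For the second one, note that for $-T<s<0$
\[
\frac{\mu(\delta-s)}{\mu(-s)}\le\Big(\frac{T}{T+\delta}\Big)^{1+\alpha}
\le\frac{k(T+\delta)}{k(T)} .
\]
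The contribution of $(-\infty,-T)$ equals $\pi(e-a)k(T+\delta)$. Hence the integral in
\eqref{Y2} is at most $k(T+\delta)/k(T)$ times the integral in \eqref{Y}.

\proofpart{III. Such a history keeps the solution close to $e$ from below.}
If $T=\infty$, let $v=u$. If $T<\infty$, which can happen only in the case (ii), let
$v=u(\cdot\,;b)\ge u$. We denote by $v_n$ the function $v$ rescaled in the same way as $u_n$.

Since $\va_{e_j}^*\to\va_e^*\gg0$ in $X$, there are numbers $\Lambda_j\to1$ with
$\va_{e_j}^*\le\Lambda_j\va_e^*$. We fix a large $j$ and write
\[
e'=e_j,\qquad\gamma=\gamma_j,\qquad\pi'=\pi_{e_j},\qquad\Lambda=\Lambda_j .
\]
If $T<\infty$, then $\pi(e-b)<\pi(e-a)$, and we take $j$ so large that
\begin{equation}\label{slack}
\pi'(e-b)\le\Lambda\pi(e-a)\le0 .
\end{equation}
Set $y_n=\pi'(e-u_n)$ and $z_n=\pi'(e-v_n)\le y_n$. Along a further subsequence, $y_n^+$ and
$z_n$ have weak-$*$ limits $\widetilde Y$ and $Z$. By \eqref{top} and \eqref{slack},
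\begin{equation}\label{Z}
\widetilde Y\le\Lambda Y\ \mbox{ on }(-T,0),\qquad Z\le\Lambda Y\ \mbox{ on }(-\infty,0).
\end{equation}

Let $\kappa_0=\frac12\pi'(e-e')>0$. Let $R$ be admissible in the dual of Lemma~\ref{l6} for
$v$, $e'$, $\gamma$, and $\ep=\min\{\kappa_0,\frac12\}$. By Lemma~\ref{l1}\,(ii) and the
compactness of $\TT(a)$, there is $\kappa\in(0,\kappa_0)$ such that every $W\in\TT(a)$
satisfies
\begin{equation}\label{near}
W\le e\ \mbox{ on }(-\infty,0],\quad\pi'(e-W(0))\le\kappa
\quad\Longrightarrow\quad W\ge e-\gamma\ \mbox{ on }[0,R].
\end{equation}

Next we select a suitable starting time. By \eqref{Y2} and \eqref{Z}, there is $r_0\in(0,1)$
such that $\int_{s_*-r}^{s_*}\widetilde Y\,ds\le\kappa r/2$ for $0<r\le r_0$. Let $\hat s_n$
minimize the function
\[
s\longmapsto\int_{s_*-r_0}^s(y_n^+(\varsigma)-\kappa)\,d\varsigma
\]
on $[s_*-r_0,s_*]$. These functions converge uniformly to a function whose only minimum point
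is $s_*$. Therefore $\hat s_n\to s_*$, and for large $n$
\begin{equation}\label{sun}
\int_{\hat s_n-r}^{\hat s_n}y_n^+(s)\,ds\le\kappa r,\qquad0<r\le r_0/2 .
\end{equation}
In particular, $y_n(\hat s_n)\le\kappa$. Let $\hat t_n=t_n+\ell_n+\ell_n\hat s_n$ be the
corresponding original time, and note that $\hat t_n\to\infty$. By \eqref{top} and
$\ell_n\to\infty$, every limit point of $u(\hat t_n+\cdot)$ satisfies the hypotheses of
\eqref{near}. Hence, for large $n$,
\begin{equation}\label{start}
v\ge u\ge e-2\gamma\ge e'+\gamma\quad\mbox{on }[\hat t_n,\hat t_n+R].
\end{equation}

We claim that for all large $n$
\begin{equation}\label{stay}
v\ge e'-\gamma\quad\mbox{on }[\hat t_n,t_n]\mbox{ if }T=\infty,
\quad\mbox{and on }[\hat t_n,\infty)\mbox{ if }T<\infty .
\end{equation}
Suppose that this fails along a subsequence. In view of \eqref{start}, we can apply the dual
of Lemma~\ref{l6} with $t_0=\hat t_n$ and $\rho=1$. After rescaling, it provides numbers
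$\delta_n>0$, bounded if $T=\infty$, such that
\[
\int_{-\infty}^{\hat s_n}\pi'(v_n(s)-e')\mu(\hat s_n+\delta_n-s)\,ds\le\kappa_0k(\delta_n).
\]
Since $\pi'(v_n-e')=2\kappa_0-z_n$, this means that
\begin{equation}\label{I}
I_n:=\frac1{k(\delta_n)}\int_{-\infty}^{\hat s_n}z_n(s)\mu(\hat s_n+\delta_n-s)\,ds\ge\kappa_0 .
\end{equation}
The quantity $I_n$ is an average of the uniformly bounded function $z_n$ with respect to a
probability density. We may assume that $\delta_n\to\delta\in[0,\infty]$ and distinguish three
cases.

If $\delta=0$, we use $z_n\le y_n^+$, the estimate \eqref{sun}, and the fact that $\mu$ is
decreasing. They give $I_n\le\kappa+Ck(r_0/2)/k(\delta_n)$, and the right-hand side tends to
$\kappa<\kappa_0$.

If $0<\delta<\infty$, the densities converge in $L^1(-\infty,0)$. By \eqref{Z} and \eqref{Y2},
\[
\lim_{n\to\infty}I_n=\frac1{k(\delta)}\int_{-\infty}^{s_*}Z(s)\mu(s_*+\delta-s)\,ds\le0 .
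\]

If $\delta=\infty$, then $T<\infty$, and the mass of the densities on $(-T_n,0)$ tends to zero.
Hence $I_n\to\pi'(e-b)\le0$ by \eqref{slack}.

Each case contradicts \eqref{I}, and so \eqref{stay} is proved.

If $T=\infty$, then \eqref{stay} gives $u(t_n)\ge e'-\gamma\gg e-2c$, which contradicts
\eqref{low}. This proves the statement (i) and shows that $T<\infty$ in the case (ii). In that
case, \eqref{stay} yields $\lo(b)\ge e_j-\gamma_j$ for every large $j$. Since $e_j\to e$ and
$\gamma_j\to0$, we obtain $\lo(b)\ge e$. This completes the proof of Lemma~\ref{l5}. \qed

\end{document}
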